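\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\lo}{\rightarrow}
\newcommand{\id}{{\rm id}}
\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{\bf On absolute retracts with prescribed cohomological dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dranishnikov found a $4$-dimensional compact AR of rational cohomological dimension $3$. We use a telescope similar to that of Levin \cite{levin} to solve the realization problem for compact ANRs in all rational dimensions $r\geq 3$: there is a compact AR $X$ with $\dim_\q X=r$ and $\dim_{\z_p}X=n_p$ for all primes $p$ if and only if $n_p\geq r$ for all $p$. In particular, an infinite-dimensional compact AR can have finite cohomological dimension over every field, and the product of two $n$-dimensional compact ARs can have dimension $n+3$ for every $n\geq 3$.
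\bigskip
\\
{\bf Math. Subj. Class.:} 55M10, 55M15 (54F45, 54C55)
\end{abstract}

\section{Introduction}

The cohomological dimension theory of absolute neighborhood retracts grew out of a question of Borsuk. The formula $\dim X\times Y=\dim X+\dim Y$ fails for compacta (compact metric spaces) by Pontryagin's example, and Borsuk asked if it holds for compact ANRs. Kodama \cite{kodama} proved it when one factor is a $2$-dimensional ANR. Dranishnikov \cite{dr-anr} answered the question negatively. For each prime $p$ he constructed a $4$-dimensional AR $M_p$ that has dimension $4$ over $\z_p=\z/p\z$ and dimension $3$ over every field of another characteristic. Hence $\dim M_p\times M_q=7$ for $p\neq q$.

For general compacta, Dranishnikov \cite{dr-uspekhi} also solved the realization problem: every collection of cohomological dimensions allowed by Bockstein's inequalities occurs. To our knowledge the realization problem for ANRs has remained open. Products and wedges of polyhedra and the spaces $M_p$ satisfy $\dim\leq\frac43\dim_\q$, and we know of no earlier ANR that violates this bound. In particular, these examples do not decide whether an ANR of finite rational dimension has to be finite-dimensional. We solve the realization problem for all ANRs of rational dimension at least $3$.

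For a compactum $X$ and an abelian group $G$, we write $\dim_GX\leq n$ if the \v{C}ech group $H^{n+1}(X,F;G)$ is zero for all closed $F\subset X$. We refer to \cite{dr-survey} for Bockstein's theory. It is known that a compact ANR $X$ satisfies $\dim X=\dim_\z X$ \cite{walsh} and $\dim_{\z_{(p)}}X=\dim_{\z_p}X$ for every prime $p$ \cite{dr-survey}. Together with Bockstein's theorem and inequalities this gives, for compact ANRs,
\begin{equation}\label{known}
\begin{gathered}
\dim_\q X\leq\dim_{\z_p}X,\qquad \dim X=\sup_p\,\dim_{\z_p}X,\\
\dim_{\z_{p^\infty}}X=\max\{\dim_\q X,\ \dim_{\z_p}X-1\}.
\end{gathered}
\end{equation}
So the numbers $\dim_\q X$ and $\dim_{\z_p}X$ determine $\dim X$ and all $\dim_GX$, and they are subject to the first inequality in (\ref{known}). We prove that there is no other restriction once $\dim_\q X\geq 3$.

\begin{theorem}\label{main-th}
Let $r\geq 3$ be an integer and let $n_p\in\{0,1,2,\dots,\infty\}$ be given for every prime $p$. There is a compact ANR $X$ with $\dim_\q X=r$ and $\dim_{\z_p}X=n_p$ for all $p$ if and only if $n_p\geq r$ for all $p$. In this case $X$ can be chosen to be an AR.
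\end{theorem}

The cases $r\leq 1$ and $r=\infty$ are elementary. We do not settle the case $r=2$.

Part of the method resembles Levin's paper \cite{levin} on $p$-adic actions. There, in a construction of the Edwards--Walsh type \cite{walsh}, simplexes are replaced by mapping cylinders of maps of degree $p^k$. The infinite telescope of these replacements is $\z[\frac1p]$-local over each simplex, and compactness selects a finite stage. We use a similar, relative construction, in which the telescope makes the \emph{difference} between the fibers over incident simplexes $\z[\frac1p]$-local. This lets us move $p$-torsion homotopy classes into a single fiber and kill them there. As a result, each bonding map of our inverse sequence lowers the rational dimension at a fine scale while being a homotopy equivalence at the preceding scale. The latter property makes the limit an ANR.

The telescope is built in Section 2 and is used in Section 3 to produce the bonding maps. Theorem \ref{main-th} is proved in Section 4. Section 5 contains its consequences and the remaining problem.

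\section{Auxiliary constructions and properties}

We fix a prime $p$ and an integer $n\geq 4$, and put $R=\z[\frac1p]$. When a map $E\lo K$ is given, $H_*(K,E)$, $H^*(K,E)$ and $\pi_*(K,E)$ refer to its mapping cylinder. Coefficients are integral unless indicated.

Let $K$ be a finite simplicial complex. A {\bf complex over $K$} is a CW-complex $E$ in which every cell is labeled by a simplex of $K$, its {\bf carrier}. We require that for every simplex $\sigma$ the cells carried by $\sigma$ and by its faces form a subcomplex $E_\sigma$. For a subcomplex $N\subset K$ let $E_N$ be the union of the $E_\sigma$, $\sigma\subset N$. Since simplexes are convex, induction over cells gives a map $q:E\lo K$ with $q(E_\sigma)\subset\sigma$ for all $\sigma$. We fix such a map, call it the {\bf projection}, and extend it in the same way whenever cells are added to $E$.

A finite complex $E$ over $K$ is {\bf admissible} if $\dim E\leq n$ and, for every simplex $\sigma$, the complex $E_\sigma$ is non-empty and simply connected and
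$$H^j(E_\sigma,E_{\partial\sigma};R)=0\quad\text{for } j>3.$$
Adding the simplexes of $K\setminus N$ one at a time, we see that then
\begin{equation}\label{vanishing}
H^j(E,E_N;R)=0\quad\text{for all } j>3 \text{ and all subcomplexes } N\subset K.
\end{equation}

A {\bf block} is a pair of cells of dimensions $j$ and $j+1$, where $2\leq j\leq n-1$, with the same carrier and with incidence number $\pm p$. Regard the $2$-skeleton $K^{(2)}$ as a complex over $K$ in which each simplex is its own carrier and the projection is the inclusion. A complex over $K$ is {\bf special} if it is obtained from $K^{(2)}$ by successively attaching finitely many $2$-cells, $3$-cells and blocks.

\begin{proposition}\label{special}
A special complex $E$ over $K$ is admissible. If $K$ is simply connected, then $E$ is simply connected and $\pi_j(K,E)=0$ for $j\leq 2$.
\end{proposition}
{\bf Proof.} The complex $E_\sigma$ contains $\sigma^{(2)}$ and has the same $1$-skeleton, so it is simply connected. The same applies to $E\supset K^{(2)}$ when $K$ is simply connected, and $\pi_2(E)\lo\pi_2(K)$ is onto because $q$ is the inclusion on $K^{(2)}$.

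The cellular chain complex of $(E_\sigma,E_{\partial\sigma})$ is generated by the cells with carrier $\sigma$. It is therefore an iterated extension of complexes concentrated in degrees $\leq 3$ and of complexes $\z\xrightarrow{\pm p}\z$. None of these has cohomology over $R$ above degree $3$. $\black$
\medskip

We now describe three ways of enlarging a special complex $E$ without changing its homotopy type. Let $\sigma$ be a proper face of a simplex $\tau$, and take a vertex of $\sigma$ as the base point. Suppose that we have pointed cellular maps of finite CW-pairs
$$(E_\tau,E_\sigma)\xleftarrow{\ f\ }(B,A)\xrightarrow{\ \varphi\ }(B',A'),$$
where $B$ and $B'$ are contractible. Attach the reduced mapping cylinder of $\varphi$ to $E$ along $f$. Give the carrier $\sigma$ to the new cells in the cylinder of $\varphi|A$, and the carrier $\tau$ to the other new cells.

Let $D^i$ have the CW-structure with three cells, and let $\varphi_p$ be a pointed cellular self-map of $(D^i,S^{i-1})$ of degree $p$. The operation above is called an {\bf expansion} in the following cases.

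\begin{itemize}
\item[(a)] $(B,A)=(D^2,S^1)$ and $A'=B'$ is a point. This adds a $2$-cell with carrier $\sigma$ and a $3$-cell with carrier $\tau$.
\item[(b)] $(B,A)=(B',A')=(D^i,S^{i-1})$ and $\varphi=\varphi_p$, where $3\leq i\leq n-1$. This adds a block of dimensions $i-1,i$ with carrier $\sigma$ and a block of dimensions $i,i+1$ with carrier $\tau$.
\item[(c)] $(B,A)$ is the reduced mapping cone of the self-map $\varphi_p$ of $(D^i,S^{i-1})$, where $3\leq i\leq n-2$, and $A'=B'$ is a point. Here $A=S^{i-1}\cup_pe^i$. This adds a block of dimensions $i,i+1$ with carrier $\sigma$ and a block of dimensions $i+1,i+2$ with carrier $\tau$.
\end{itemize}

\begin{proposition}\label{expansion}
An expansion turns a special complex $E$ into a special complex $E'$, and the inclusion $E\subset E'$ is a homotopy equivalence. Given $x\in\pi_i(E_\tau,E_\sigma)$, there is an expansion for which the image of $x$ in $\pi_i(E'_\tau,E'_\sigma)$ is

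(i) trivial, if $i=2$;

(ii) divisible by $p$, if $3\leq i\leq n-1$;

(iii) trivial, if $3\leq i\leq n-2$ and $px=0$.
\end{proposition}
{\bf Proof.} The lists of new cells show that $E'$ is special. Both $B$ and the cylinder of $\varphi$ are contractible, so the cylinder deformation retracts to $B$, and $E'$ deformation retracts to $E$.

For (i) and (ii) use (a) and (b) with $f$ representing $x$. In case (b), $x$ becomes $p$ times the class of $(B',A')$. For (iii), a null-homotopy of $px$ extends a representative of $x$ to a map $f$ on the mapping cone of $\varphi_p$, and (c) makes $f$ null-homotopic as a map of pairs. $\black$
\medskip

Call a pair $(Y,Y')$ of simply connected spaces {\bf good} if $\pi_2(Y,Y')=0$, the group $\pi_i(Y,Y')$ is $p$-divisible for $3\leq i\leq n-1$, and it has no elements of order $p$ for $3\leq i\leq n-2$.

\begin{proposition}\label{hurewicz}
A pair $(Y,Y')$ of simply connected spaces is good if and only if $H_i(Y,Y')=0$ for $i\leq 2$ and $H_i(Y,Y';\z_p)=0$ for $i\leq n-1$.
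\end{proposition}
{\bf Proof.} By the relative Hurewicz theorem, $\pi_2(Y,Y')=0$ is equivalent to the integral condition. Assume that it holds. Then the homotopy fiber $F$ of $Y'\lo Y$ is simply connected, and $\pi_i(F)=\pi_{i+1}(Y,Y')$. By the Serre spectral sequence, $H_i(Y,Y';\z_p)=0$ for $i\leq n-1$ if and only if $\tilde H_i(F;\z_p)=0$ for $i\leq n-2$.

The mod $p$ Hurewicz theorem \cite[Chapter 1]{neisendorfer} says that the mod $p$ homotopy groups and the reduced mod $p$ homology groups of a simply connected space vanish through the same range of degrees. The $i$-th mod $p$ homotopy group of $F$ is an extension of ${\rm Tor}(\pi_{i-1}(F),\z_p)$ by $\pi_i(F)\otimes\z_p$. Its vanishing for all $i\leq n-2$ means exactly that $(Y,Y')$ is good. $\black$

\begin{proposition}\label{telescope}
For every special complex $E$ over $K$ there is a sequence $E=E^0\subset E^1\subset\cdots$, each term equal to the previous one or obtained from it by an expansion, whose union $T$ has the following property: $(T_\tau,T_\sigma)$ is good whenever $\sigma$ is a face of $\tau$.
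\end{proposition}
{\bf Proof.} The relative homotopy groups of a finite CW-pair are countable. So a diagonal enumeration lets us choose the sequence such that, for all $k,i,\sigma,\tau$, the image of each element of $\pi_i(E^k_\tau,E^k_\sigma)$ is treated at later stages by every applicable part of Proposition \ref{expansion}.

By compactness, every element $x$ of $\pi_i(T_\tau,T_\sigma)$ comes from some $E^k$, and a relation $px=0$ also holds in some $E^k$. The complexes $T_\sigma$ are simply connected, being increasing unions of simply connected complexes. Hence $(T_\tau,T_\sigma)$ is good. $\black$
\medskip

We call $T$ a {\bf telescope} of $E$. It is an infinite complex over $K$, and all inclusions $E^k\subset T$ are homotopy equivalences.

\section{Properties related to homotopy fibers and bonding maps}

In the next three propositions $K$ is a simply connected finite simplicial complex, $v$ is a vertex of $K$, and $E$ is a special complex over $K$. The first of them is a finite-range version of the homology fibration argument of McDuff and Segal \cite{mcduff-segal}.

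\begin{proposition}\label{fiber}
Let $T$ be a telescope of $E$ and let $\Phi$ be the homotopy fiber of $q:T\lo K$ over $v$. Then the pair $(\Phi,T_v)$ is good.
\end{proposition}
{\bf Proof.} Let $P\lo K$ be the mapping path fibration of $q$, and let $P_\sigma$ be the preimage of a simplex $\sigma$. Constant paths embed $T$ in $P$ so that $T_\sigma\subset P_\sigma$. The inclusions $T\subset P$, and $P_\sigma\subset P_\tau$ for $\sigma\subset\tau$, are homotopy equivalences. The space $\Phi=P_v$ is simply connected by Proposition \ref{special}.

Let $(G,m)$ be either $(\z,2)$ or $(\z_p,n-1)$. By Propositions \ref{hurewicz} and \ref{telescope}, $H_b(T_\tau,T_\sigma;G)=0$ for $b\leq m$. Put ${\cal H}_b(\sigma)=H_b(P_\sigma,T_\sigma;G)$. The exact sequence of the triple $(P_\tau,T_\tau,T_\sigma)$ shows that ${\cal H}_b(\sigma)\lo{\cal H}_b(\tau)$ is an isomorphism for $b\leq m$. Thus, for such $b$, ${\cal H}_b$ is a local system on the barycentric subdivision of $K$. It is constant because $K$ is simply connected.

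The spaces $T$ and $P$ are the homotopy colimits of the $T_\sigma$ and the $P_\sigma$ over the poset of simplexes of $K$. Therefore there is a first quadrant spectral sequence \cite[Chapter XII]{bousfield-kan}
$$H_a(K;{\cal H}_b)\ \Longrightarrow\ H_{a+b}(P,T;G)=0.$$
Suppose that $b\leq m$ is the least degree with ${\cal H}_b\neq 0$. Then $H_0(K;{\cal H}_b)={\cal H}_b(v)\neq0$ survives to the limit, a contradiction. Hence $H_b(\Phi,T_v;G)=0$ for $b\leq m$, and Proposition \ref{hurewicz} applies. $\black$
\medskip

Since $q(E_v)=v$, a sphere in $E_v$, together with the constant null-homotopy of its projection, defines an element of $\pi_*(K,E)$. This gives homomorphisms $\pi_{j-1}(E_v)\lo\pi_j(K,E)$.

\begin{proposition}\label{moving}
Let $x\in\pi_j(K,E)$ and assume one of the following:

(i) $j=3$;

(ii) $3\leq j\leq n-1$ and $px=0$.

\noindent Then finitely many expansions turn $E$ into a complex $E'$ such that $x\in\pi_j(K,E)=\pi_j(K,E')$ is the image of some $y\in\pi_{j-1}(E'_v)$. In case (ii) one can have $py=0$.
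\end{proposition}
{\bf Proof.} Take a telescope $T=\bigcup E^k$. Identify $\pi_j(K,E)=\pi_j(K,T)$ with $\pi_{j-1}(\Phi)$ and consider the exact sequence
$$\pi_j(\Phi,T_v)\xrightarrow{\ \partial\ }\pi_{j-1}(T_v)\lo\pi_{j-1}(\Phi)\lo\pi_{j-1}(\Phi,T_v).$$
By Proposition \ref{fiber}, the last term vanishes for $j=3$ and has no elements of order $p$ for $4\leq j\leq n-1$. So in both cases $x$ is the image of some $y\in\pi_{j-1}(T_v)$.

In case (ii) we have $py=\partial z$ for some $z\in\pi_j(\Phi,T_v)$. This group is $p$-divisible, so $z=pz'$. Replacing $y$ by $y-\partial z'$, we get $py=0$.

By compactness, a representative of $y$, and in case (ii) a null-homotopy of $py$, lie in $E^k_v$ for some $k$. Put $E'=E^k$. $\black$

\begin{proposition}\label{equivalence}
Assume that $H^j(K,E;R)=0$ for $j>3$ and $H_j(K,E)=0$ for $j\geq n$. Then $E$ can be enlarged, by attaching finitely many $2$-cells, $3$-cells and blocks, to a special complex whose projection to $K$ is a homotopy equivalence.
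\end{proposition}
{\bf Proof.} The groups $H_j=H_j(K,E)$ are finitely generated and vanish unless $3\leq j\leq n-1$. By the universal coefficient formula, $H_3$ is the sum of a free group and a finite $p$-group, and $H_j$ is a finite $p$-group for $j>3$.

Let $j$ be the least degree with $H_j\neq 0$. By the Hurewicz theorem $H_j=\pi_j(K,E)$. If $H_j$ is infinite, then $j=3$, and we let $x$ generate an infinite cyclic direct summand. Otherwise let $x\in H_j$ have order $p$. Take $E'$ and $y$ from Proposition \ref{moving}.

In the first case attach a $3$-cell to $E'_v$ along $y$. In the second case extend a representative of $y$ to a map $S^{j-1}\cup_pe^j\lo E'_v$ and attach the reduced cone on this map, which is a block of dimensions $j,j+1$. Give the new cells the carrier $v$ and denote the resulting special complex by $E''$.

The homology of $(E'',E')$ is concentrated in degree $j$, where it is $\z$ or $\z_p$ respectively. It maps isomorphically onto $\langle x\rangle\subset H_j(K,E')$. By the exact sequence of the triple, passing from $E$ to $E''$ replaces $H_j$ by $H_j/\langle x\rangle$ and leaves the other groups unchanged. This preserves the hypotheses and lowers either the rank or the order of the torsion. After finitely many steps all relative homology vanishes, and Whitehead's theorem completes the proof. $\black$
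\medskip

The next proposition supplies the bonding maps. Note that the triangulation of $K$ in it can be arbitrarily fine, since admissibility over $L$ is not affected by subdividing $K$.

\begin{proposition}\label{step}
Let $K$ be a finite simplicial complex that is admissible over a finite simplicial complex $L$. Then there is a finite simplicial complex $E$, admissible over $K$ with projection $q$, and a cover of $E$ by subcomplexes $E(\rho)$, indexed by the simplexes $\rho$ of $L$, such that

(i) $q$ restricts to a homotopy equivalence $E(\rho)\lo K_\rho$ for every $\rho$;

(ii) there is a map $s:K\lo E$ with a homotopy $q\circ s\simeq\id_K$ that keeps each $K_\rho$ in itself and a homotopy $s\circ q\simeq\id_E$ that keeps each $E(\rho)$ in itself.
\end{proposition}
{\bf Proof.} By induction on $\dim\rho$ we construct a special complex $E(\rho)$ over $K_\rho$ that satisfies (i) and contains $E(\rho')$ for every face $\rho'$ of $\rho$. Cells attached for different simplexes $\rho$ are kept distinct, so that $E(\rho)\cap E(\rho')=E(\rho\cap\rho')$.

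Let $E(\partial\rho)$ be the union of the $E(\rho')$ over the proper faces of $\rho$. It is empty if $\rho$ is a vertex. It is a special complex over $K_{\partial\rho}$, and its projection to $K_{\partial\rho}$ is a homotopy equivalence by the gluing lemma. Put
$$E_0=E(\partial\rho)\cup(K_\rho)^{(2)},\qquad K'=K_{\partial\rho}\cup(K_\rho)^{(2)}.$$
Then $E_0$ is special over $K_\rho$. The projection $E_0\lo K'$ is a homotopy equivalence, because the same simplexes have been added on both sides.

The pair $(K',K_{\partial\rho})$ has relative dimension at most $2$, so the admissibility of $K$ gives $H^j(K_\rho,K';R)=0$ for $j>3$. In particular $H_n(K_\rho,K')$ is finite. It is also free, since $\dim K\leq n$. Thus $H_j(K_\rho,K')=0$ for $j\geq n$. As $K_\rho$ is simply connected, Proposition \ref{equivalence} enlarges $E_0$ to the required complex $E(\rho)$.

The union $E$ of all $E(\rho)$ is special over $K$, and hence admissible. Rebuilding $E$ cell by cell with simplicial mapping cylinders, as in the proof of \cite[Theorem 2C.5]{hatcher}, we obtain a homotopy equivalent finite simplicial complex of the same dimension. Subcomplexes of $E$ correspond to homotopy equivalent subcomplexes of the new complex, compatibly with unions and intersections. So we may assume that $E$ is simplicial, keeping admissibility and (i).

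Finally, (i) allows us to deform the mapping cylinder of $q$ into $E$ cell by cell, fixing $E$ and keeping the cylinder of each map $E(\rho)\lo K_\rho$ in itself. The end of this deformation, restricted to $K$, is the map $s$, and the deformation yields both homotopies in (ii). $\black$

\section{Proof of Theorem \ref{main-th}}

We use Hanner's theorem \cite{hanner} in the following form. A compactum $X$ is an ANR if for every $\delta>0$ the identity of $X$ is homotopic, with tracks of diameter less than $\delta$, to a map that factors through a finite polyhedron.

\begin{proposition}\label{main-prop}
For every prime $p$ and every $n\geq 4$ there is a compact AR $X$ with $\dim X=\dim_{\z_p}X=n$ and $\dim_{\z[\frac1p]}X\leq 3$.
\end{proposition}
{\bf Proof.} Let $K_0$ be the $1$-simplex $[0,1]$. Let $A$ be a triangulated Moore space $S^{n-2}\cup_pe^{n-1}$ and let $K_1$ be the cone over $A$. Regard $K_1$ as a complex over $K_0$, with $A$ lying over $0$ and the apex over $1$. It is admissible because $A$ is simply connected and $R$-acyclic.

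Every complex $K_j$, $j\geq 1$, will carry a metric $d_j$ of diameter at most $1$. Let $B$ be a closed collar of $A$ in $K_1$. Choose $\epsilon\in(0,1)$ so that any map into $K_1$ that is $\epsilon$-close to a map into $A$ takes its values in $B$ and is homotopic to that map in $B$.

Suppose that $K_i$, $i\geq 1$, has been constructed and is admissible over $K_{i-1}$. Write $q^i_j:K_i\lo K_j$ for the composition of the projections, with $q^i_i=\id$. Subdivide $K_i$ so that
\begin{equation}\label{mesh}
{\rm diam}\,q^i_j(\sigma)\leq\epsilon2^{-i}\quad\text{for every simplex }\sigma\text{ of }K_i\text{ and } 1\leq j\leq i.
\end{equation}
Apply Proposition \ref{step} with $K=K_i$ and $L=K_{i-1}$. This gives $K_{i+1}=E$ and maps $q_i:K_{i+1}\lo K_i$ and $s_i:K_i\lo K_{i+1}$.

Let $X$ be the inverse limit of $(K_i,q_i)_{i\geq1}$, with projections $\omega_i:X\lo K_i$ and metric $\sum_j2^{-j}d_j$. Clearly $\dim X\leq n$.
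\medskip

{\bf $X$ is an AR.} Every track of the homotopies $q_i\circ s_i\simeq\id$ and $s_i\circ q_i\simeq\id$ projects into one simplex of $K_{i-1}$. By (\ref{mesh}), its image in $K_j$ has diameter at most $\epsilon2^{1-i}$ for $1\leq j<i$. Therefore, for $i\geq 2$, the uniform limits
$$\omega_j\circ S_i=\lim_{l\lo\infty}q^l_j\circ s_{l-1}\circ\dots\circ s_i$$
exist and define a map $S_i:K_i\lo X$. We have $S_i=S_{i+1}\circ s_i$ and
\begin{equation}\label{close}
d_j(\omega_j\circ S_i,\ q^i_j)\leq\sum_{l\geq i}\epsilon2^{1-l}=\epsilon2^{2-i}\quad\text{for } 1\leq j<i.
\end{equation}
In particular, $S_i\circ\omega_i$ converges uniformly to $\id_X$.

The homotopy $s_i\circ q_i\simeq\id$ gives a homotopy from
$S_i\circ\omega_i=S_{i+1}\circ s_i\circ q_i\circ\omega_{i+1}$
to $S_{i+1}\circ\omega_{i+1}$. By (\ref{close}) for $i+1$, the images of its tracks in $K_j$, $j<i$, have diameter at most $3\epsilon2^{1-i}$. Hence its tracks in $X$ have diameter at most $3\epsilon2^{1-i}+2^{1-i}\leq2^{3-i}$.

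Concatenating these homotopies for $i,i+1,\dots$, we obtain a homotopy from $S_i\circ\omega_i$ to $\id_X$ whose tracks have diameter at most $2^{4-i}$. By Hanner's theorem $X$ is an ANR. It is dominated by $K_2$, which is homotopy equivalent to the cone $K_1$. So $X$ is contractible, and hence an AR.
\medskip

{\bf The dimension over $\z_p$ is $n$.} Let $A_2\subset K_2$ be the subcomplex $E(0)$ that Proposition \ref{step} assigns to the vertex $0$ of $K_0$. Then $q_1:A_2\lo A$ is a homotopy equivalence. Put $F=S_2(A_2)$. By (\ref{close}), $\omega_1\circ S_2$ is $\epsilon$-close to $q_1$. Thus $\omega_1(F)\subset B$, and the composition $A_2\lo F\lo B$ is a homotopy equivalence.

Since $H^{n-1}(B;\z_p)\neq0$, we get $H^{n-1}(F;\z_p)\neq0$. As $X$ is contractible, $H^n(X,F;\z_p)\neq0$. Therefore $\dim X=\dim_{\z_p}X=n$.
\medskip

{\bf The dimension over $R$ is at most $3$.} Let $F\subset X$ be closed and let $\xi\in H^4(X,F;R)$. By the continuity of \v{C}ech cohomology, $\xi$ comes from $H^4(K_j,C;R)$ for some $j$ and some closed neighborhood $C$ of $\omega_j(F)$.

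Let $N$ be the union of the closed simplexes of $K_i$ that meet $\omega_i(F)$. By (\ref{mesh}), $q^i_j(N)\subset C$ if $i$ is large. For $x\in F$, the carrier of the cell of $K_{i+1}$ containing $\omega_{i+1}(x)$ contains $\omega_i(x)$, and so lies in $N$. Thus $\omega_j$ factors as
$$(X,F)\lo\bigl(K_{i+1},(K_{i+1})_N\bigr)\lo(K_j,C).$$
The middle pair has $H^4(\,\cdot\,;R)=0$ by (\ref{vanishing}). Hence $\xi=0$. $\black$
\bigskip

\noindent{\bf Proof of Theorem \ref{main-th}.} The condition $n_p\geq r$ is necessary by (\ref{known}). Assume that it holds.

For every prime $p$ and every integer $m$ with $r<m\leq n_p$, multiply the AR given by Proposition \ref{main-prop} for $n=m-r+3$ by the cube $[0,1]^{r-3}$. The product is an AR of dimension $m$ over $\z_p$ and of dimension at most $r$ over $\z[\frac1p]$. Hence it has dimension at most $r$ over $\q$ and over $\z_q$ for $q\neq p$. List these ARs, together with $[0,1]^r$, as $Y_1,Y_2,\dots$. Let $X$ be their wedge, metrized so that ${\rm diam}\,Y_k\lo0$ if the list is infinite. By the countable sum theorem, $\dim_\q X=r$ and $\dim_{\z_p}X=n_p$ for all $p$.

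It remains to check that $X$ is an AR. Embed $Y_k$ in a compact convex subset $Q_k$ of Hilbert space, with base point $0$ and ${\rm diam}\,Q_k\leq2^{-k}$. Then $X$ is a retract of the wedge of the $Q_k$. That wedge is a retract of the AR $\prod Q_k$: shorten each coordinate $x_k$ radially to the length $\max\{0,\|x_k\|-\sup_{l\neq k}\|x_l\|\}$. $\black$

\section{Concluding remarks}

For a compact ANR, finiteness of $\dim_\z$ implies finiteness of $\dim$ \cite{walsh}. Theorem \ref{main-th} shows that $\z$ cannot be replaced here by $\z[\frac1p]$, or even by the collection of all fields.

\begin{corollary}
(i) There is an infinite-dimensional compact AR that has rational dimension $3$ and finite cohomological dimension over every field.

(ii) For every prime $p$ there is an infinite-dimensional compact AR $X$ with $\dim_{\z[\frac1p]}X=3$.
\end{corollary}
{\bf Proof.} Apply Theorem \ref{main-th} with $r=3$. For (i) take $n_p=p+3$, and recall that the dimension over a field depends only on its characteristic. For (ii) take $n_p=\infty$ and $n_q=3$ for $q\neq p$, and use $\dim_{\z[\frac1p]}X=\sup_{q\neq p}\dim_{\z_{(q)}}X$. $\black$
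\medskip

We can also measure how badly the formula in Borsuk's question fails.

\begin{corollary}\label{products}
Let $m,n\geq3$ and $\max\{m,n\}+3\leq k\leq m+n$. Then there are compact ARs $X$ and $Y$ with $\dim X=m$, $\dim Y=n$ and $\dim X\times Y=k$.
\end{corollary}
{\bf Proof.} We have $3\leq k-n\leq m$ and $3\leq k-m\leq n$. Choose $X$ of dimension $m$ over $\z_2$ and of dimension $k-n$ over all other prime fields. Choose $Y$ of dimension $n$ over $\z_3$ and of dimension $k-m$ over all other prime fields. Dimension over a field is additive in products. So $X\times Y$ has dimension $k$ over $\z_2$ and $\z_3$, and dimension $2k-m-n\leq k$ over the remaining $\z_p$. Now apply (\ref{known}) to $X$, $Y$ and $X\times Y$. $\black$
\medskip

Let us look at the values of $r=\dim_\q X$ not covered by Theorem \ref{main-th}. If $r=\infty$, then all dimensions of $X$ are infinite by (\ref{known}), as for the Hilbert cube.

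If $r\leq1$, then $\dim X=r$. This is clear for $r=0$. For $r=1$, cover $X$ by finitely many closed sets $B$ that are contractible in $X$. For closed $F\subset B$, the restriction $H^1(X;\q)\lo H^1(F;\q)$ is both onto and zero. So the torsion-free group $H^1(F;\z)$ vanishes, and $\dim B\leq1$.

Only $r=2$ is left. Our construction does not reach it, because the $3$-cells would have to be attached through Moore spaces $M(\z_p,1)$. The fibers $E_\sigma$ would then not be simply connected, and Proposition \ref{hurewicz} would not apply.

\begin{problem}
Is there a compact ANR $X$ with $\dim_\q X=2$ and $\dim X\geq3$?
\end{problem}

For compact ANRs $X$ and $Y$, formula (\ref{known}) gives $\dim X\times Y\geq\dim X+\dim_\q Y$. So the only value of $k$ that Corollary \ref{products} leaves undecided is $\max\{m,n\}+2$, and it can occur only if the problem has a positive answer.

\end{document}
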